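\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Xh{\widehat X}\def\Fh{\widehat F}\def\Qh{\widehat Q}
\def\Xl{\Xh_{\rm left}}\def\Xr{\Xh_{\rm right}}
\def\Xa{\Xh^*}\def\Xe{\Xh^*_e}
\def\muh{\hat\mu}\def\rhoh{\hat\rho}
\def\step#1{\smallskip\noindent{\it #1}}

\begin{document}

\title{A Short Classification of the Stationary States of the
Discrete-Time Facilitated Symmetric Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushleft}{\bf Keywords:} Facilitated exclusion, synchronous
dynamics, symmetric stack model, stationary states, reversibility, F-SSEP
\end{flushleft}

\begin{abstract}
Goldstein, Lebowitz, and Speer classified the extremal translation
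invariant stationary states of the synchronous facilitated symmetric
exclusion process on $\Z$, completely at densities $\rho\le1/2$ and subject
to a uniqueness conjecture at higher densities. We give a shorter proof. One
elementary argument, which makes no reference to the density, locates the
support of every such state; it rests on the fact that a monotone stationary
sequence is constant. The high density states are then written down directly
in terms of independent geometric random variables. In an appendix we also
prove the uniqueness conjecture, so that the classification holds
unconditionally.
\end{abstract}

\section{Introduction}\label{intro}

In the discrete-time {\it facilitated symmetric simple exclusion process}
(F-SSEP) each site of $\Z$ holds a particle or a hole, so that
configurations are elements of $X=\{0,1\}^\Z$. At every time step, all
particles which have a particle on one side and a hole on the other try to
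move into that hole. A hole sought by one particle is given to it, and a hole
sought by two is awarded by the toss of a fair coin. A {\it state} is a
probability measure on configurations. We abbreviate ``translation
invariant'' to TI and ``TI and stationary'' to TIS, and we call the extreme
points of the set of TIS states {\it ETIS states}. The words {\it ergodic}
and {\it mixing} always refer to translations. A configuration has {\it
density} $\rho$ if its averages over $[1,N]$ and over $[-N,-1]$ both tend to
$\rho$, and a state has density $\rho$ if almost every configuration does.

The ETIS states were classified by Goldstein, Lebowitz, and Speer
\cite{GLS}, and our purpose is to give a simpler proof of their result. Like
them we use the {\it symmetric stack model} (SSM), which records the lengths
of the runs of particles between successive holes. Its configurations are
the sequences $n\in\Xh=\{0,1,2,\ldots\}^\Z$. The stack at $i$ is {\it short}
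if $n(i)\le1$ and {\it tall} if $n(i)\ge2$. In one step, a particle crosses
each bond which has a tall stack at one or both ends. It starts from a tall
end, chosen by a fair coin if there are two.

Four subsets of $\Xh$ enter the classification:
\begin{align*}
\Fh&:\ \text{all stacks are short;}\\
\Xl&:\ \text{the configuration is a concatenation of the words $1$ and $20$;}\\
\Xr&:\ \text{the configuration is a concatenation of the words $1$ and $02$;}\\
\Xa&:\ \text{no two neighboring stacks are both short.}
\end{align*}
At density $\rhoh<1$ the ETIS states of the SSM are the ergodic states on
$\Fh$ of that density; in these nothing moves. At $\rhoh=1$ they are the
ergodic states on $\Xl$ and on $\Xr$, in which the configuration travels
rigidly to the left or right (Theorem~\ref{low}). At $1<\rhoh<\infty$ they
live on $\Xa$ and are the laws of the sums $m+\sigma$, where $m$ has even
heights and is distributed according to one of a one-parameter family of
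Gibbs states $\nu_r$, and $\sigma$ is an independent ergodic sequence of
zeros and ones (Theorems~\ref{exist} and \ref{high}). For the F-SSEP these
regions become $\rho<1/2$, $\rho=1/2$, and $1/2<\rho<1$
(Corollaries~\ref{lowF} and \ref{highF}).

In \cite{GLS} the support of a stationary state is found separately in each
region. This takes bounds on a height profile, a decomposition of the profile
into regions of three types, and several minimal counterexample arguments
with their attendant case analyses. The states $\nu_r$ are then obtained from
finite rings by way of a grand canonical ensemble and a transfer operator. We
know of no other proof. Here two observations take the place of these steps.

The first is that, in any TIS state which is not frozen, each occurrence of
the word $10$ moves to the right at speed exactly one. In the frame moving
with it the current has a fixed sign and vanishes at that word, so
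stationarity forces the current to vanish everywhere. This shows, for all
densities at once, that a TIS state lives on the four sets above
(Theorem~\ref{support}). The second is that, under $\nu_r$, the averages of
the stack heights at two consecutive times are independent geometric
variables. We take this as the definition of $\nu_r$, and stationarity then
follows from a change of sign.

The completeness of the list at high density is proved in \cite{GLS} under
the hypothesis, Conjecture~5.3 there, that $\nu_r$ is the only stationary
state of density $r$ on $\Xa$ with even heights.
Sections~\ref{prelims}--\ref{highsec} and Appendix~\ref{subs} prove the
classification in that form. Appendix~\ref{uniq} goes further and proves the
conjecture.

\begin{remark}\label{credit}
From \cite{GLS} we take the stack model, the splitting $n=m+\sigma$, and the
starting point of Section~\ref{pairs}. It is observed there, in the proof of
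Theorem~5.1, that at high density the words $10$ and $01$ can be displaced
but not created, hence cannot be destroyed, and hence cannot coexist. No
result of \cite{GLS} is assumed below. The exclusion of oppositely moving
defects is also familiar from ballistic annihilation \cite{BF}, and traveling
patterns occur in the deterministic sandpile solved in \cite{DA}, which
agrees with the SSM as long as no two tall stacks are adjacent. In continuous
time the high density state \cite{AGLS} has independent geometric stack
heights without any averaging. Our averaged heights were suggested by the gaps
in an exclusion process whose even and odd bonds are updated alternately
\cite{KDN}. Appendix~\ref{uniq} adapts the entropy method of Holley and
Stroock \cite{HS}; for related results on synchronous spin dynamics see
\cite{DLR}.
\end{remark}

\section{Preliminary observations}\label{prelims}

We write $\tau$ for translation, $(\tau n)(i)=n(i-1)$, and $n(j{:}k)$ for the
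word $n(j)\cdots n(k)$. Following \cite{GLS}, we call a TI state {\it
regular} if, for the SSM, its mean height is finite, or if, for the F-SSEP,
it gives no weight to the completely filled configuration. That configuration
is fixed by the dynamics, so its point mass is the only ETIS state of the
F-SSEP which is not regular. Let $\phi:\Xh\to X$ replace each height $k$ by
the word $01^k$. The next result, proved in Appendix~\ref{subs}, allows us to
work with stacks throughout.

\begin{theorem}\label{bij}
There is a bijection $\Phi$ from the regular TI states of the SSM to those of
the F-SSEP under which the ergodic, the TIS, and the ETIS states of the two
models correspond. Density $\rhoh$ corresponds to density $\rhoh/(1+\rhoh)$,
and states on a TI set $A$ correspond to states on the union of the
translates of $\phi(A)$.
\end{theorem}

Consider one step $n\to n'$ of the SSM, and let $J(i)$ be the net number of
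particles passing from $i$ to $i+1$. Thus $J(i)$ is $0$ if both stacks are
short, $1$ if only $n(i)$ is tall, and $-1$ if only $n(i+1)$ is tall. If both
are tall we call the bond {\it free}; then $J(i)=\epsilon(i)$, where the
$\epsilon(i)$ are independent fair signs. We have
\begin{equation}\label{cont}
n'(i)=n(i)+J(i-1)-J(i).
\end{equation}
For an observer moving to the right at unit speed this reads
\begin{equation}\label{moving}
n'(i+1)=n(i)+K(i+1)-K(i),\qquad K(i):=n(i)-1-J(i).
\end{equation}
We will often use the following part of the rules:
\begin{itemize}
\item[(S)] A short stack loses nothing, and gains one particle from each tall
neighbor.
\end{itemize}

\begin{lemma}\label{back}
If $n'(i)$ and $n'(i+1)$ are both short, then one of the following holds:
\begin{itemize}
\item[(a)] $n(i)$ and $n(i+1)$ are both short;
\item[(b)] $n(i-1)$ is short, $n(i)=0$, $n(i+1)$ is tall, and $n'(i)=1$;
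\item[(c)] $n(i)$ is tall, $n(i+1)=0$, $n(i+2)$ is short, and $n'(i+1)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
If (a) fails then one of the two stacks receives a particle from the other. A
tall stack which receives a particle loses at most one and stays tall, so the
recipient was short. Since it is still short, (S) shows that it was empty and
that its other neighbor was short.
\end{proof}

Call a set of configurations {\it invariant} if it is TI and the dynamics
cannot leave it. The four sets of Section~\ref{intro} are invariant. For
$\Xa$ this follows from Lemma~\ref{back}. On $\Fh$ we have $n'=n$. On $\Xr$
each $0$ is followed by a tall stack and each $1$ or $2$ by a short one, so
$K\equiv0$ and $n'=\tau n$. By reflection, $n'=\tau^{-1}n$ on $\Xl$.

\begin{lemma}\label{mono}
A stationary sequence $(Y_t)_{t\in\Z}$ of integer valued random variables is
almost surely constant on the event that it is monotone.
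\end{lemma}

\begin{proof}
By Poincar\'e recurrence, almost surely each value taken is taken again at
arbitrarily late times.
\end{proof}

In particular, in a stationary process the indicator of an invariant set does
not change with time. Conditioning a TIS state on such a set, or on its
complement, therefore yields a TIS state. Hence
\begin{equation}\label{zeroone}
\text{an ETIS state gives each invariant set probability $0$ or $1$.}
\end{equation}
The density of a configuration exists almost surely in a regular TI state, by
the ergodic theorem, and it is conserved because $|J|\le1$. So every regular
ETIS state has a density.

\section{Adjacent short stacks}\label{pairs}

The following result is the main step of the classification.

\begin{theorem}\label{support}
Every TIS state of the SSM is supported on $\Fh\cup\Xl\cup\Xr\cup\Xa$.
\end{theorem}

\begin{proof}
Let $(n_t,\epsilon_t)_{t\in\Z}$ be the stationary process together with its
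coins. Its law is invariant under translations of both space and time. If no
stack is ever tall then $n_0\in\Fh$. We may therefore condition on the
complementary event; the conditioned law $P$ has the same invariance. All
statements below hold $P$-almost surely.

\step{Step 1: No site is short at all times.}
At such a site $n_t(i)$ is nondecreasing by (S), and hence constant by
Lemma~\ref{mono}. By (S) again both neighbors are short at all times. By
induction so is every site, which we have excluded.

\step{Step 2: The word $00$ does not occur.}
By Lemma~\ref{back} and (S), $n_{t+1}(i{:}i+1)=00$ implies $n_t(i{:}i+1)=00$.
The indicator of this event is thus monotone in $t$, hence constant, and
hence zero by Step~1.

\step{Step 3: Each $10$ moves right and each $01$ moves left at unit speed,
and no history contains both.}
Let $[w]_{t,i}$ be the event that the word $w$ appears in $n_t$ starting at
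site $i$, and let $T$ stand for any tall height. Then
\begin{equation}\label{parent}
[10]_{t+1,i}\subset[101]_{t,i}\cup[10T]_{t,i-1}.
\end{equation}
Indeed, by (S) and Step~2, cases (a) and (b) of Lemma~\ref{back} give the two
events on the right, while (c) is impossible. By invariance the right side
has probability at most
$P([101]_{0,0})+P([10T]_{0,0})\le P([10]_{0,0})$, which is the probability of
the left side. So \eqref{parent} is an equality.

In particular $[101]_{t,i}\subset[10]_{t+1,i}$. The mirror image argument
gives $[101]_{t,i}\subset[01]_{t+1,i+1}$, so that
$[101]_{t,i}\subset[101]_{t+1,i}$. As in Step~2 it follows that $101$ does
not occur. Every $10$ is then followed by a tall stack, and \eqref{parent}
becomes $[10]_{t+1,i}=[10]_{t,i-1}$. Likewise $[01]_{t+1,i}=[01]_{t,i+1}$.
If a history contained both words, their zeros would lie at sites $j+t$ and
$k-t$, for some $j,k$ and all $t\in\Z$. At $t=\lfloor(k-j)/2\rfloor$ we would
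see $101$ or $00$.

\step{Step 4: If the history contains neither $10$ nor $01$, then
$n_0\in\Xa$.}
In such a history only case (a) of Lemma~\ref{back} can arise. The indicator
that $n_t(i)$ and $n_t(i+1)$ are both short is therefore monotone in $t$,
hence constant, and hence zero by Step~1.

\step{Step 5: If the history contains $10$, then $n_0\in\Xr$.}
Now $00$ and $01$ are absent, so every empty stack has a tall right neighbor.
Hence $K_t(i)=0$ if $n_t(i)=0$. Moreover $K_t(i)\ge0$ at all other sites,
since $J_t(i)\le0$ if $n_t(i)=1$ and $J_t(i)\le1$ always. Put
$u_t(j)=n_t(j+t)$ and $k_t(j)=K_t(j+t)$. For each $j$ the sequence
$(u_t(j))_{t\in\Z}$ is stationary under $P$, and \eqref{moving} says that
\[
u_{t+1}(j)-u_t(j)=k_t(j+1)-k_t(j).
\]
Following the zero of a $10$ we find, by Step~3, a $j$ with $k_t(j)=0$ for
all $t$. For any such $j$, $u_t(j)$ is nondecreasing in $t$ and $u_t(j-1)$ is
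nonincreasing. By Lemma~\ref{mono} both are constant, so that $k_t(j\pm1)=0$
for all $t$. By induction $K$ vanishes identically:
\[
J_t(i)=n_t(i)-1\quad\text{and}\quad n_{t+1}=\tau n_t
\qquad\text{for all $t$ and $i$.}
\]
Thus no height exceeds $2$, and every $0$ is followed by a $2$. The word $12$
is absent, since the current across it is $-1$ rather than $0$. So is $22$,
since $n_0(i{:}i+1)=22$ would require $\epsilon_t(i+t)=1$ for all $t$, an
event of probability zero. Every $2$ is therefore preceded by a $0$, and
$n_0\in\Xr$.

\smallskip
By reflection, a history containing $01$ has $n_0\in\Xl$.
\end{proof}

\section{Densities $\rho\le1/2$ and $\rhoh\le1$}\label{lowsec}

Let $\muh^{(1)}$ be the point mass on $\cdots111\cdots$, and let $\muh^{(2)}$
be the uniform measure on the two translates of $\cdots0202\cdots$. These
three configurations make up $\Xl\cap\Xr$.

\begin{theorem}\label{low}
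(a) The ETIS states of the SSM with $\rhoh<1$ are the ergodic states on $\Fh$
other than $\muh^{(1)}$.

\noindent(b) Those with $\rhoh=1$ are the ergodic states on $\Xl$ and the
ergodic states on $\Xr$.

\noindent(c) Every TIS state with density $\rhoh>1$ is supported on $\Xa$.
\end{theorem}

\begin{proof}
The density is at most $1$ on $\Fh$ and equals $1$ on $\Xl\cup\Xr$. It is at
least $1$ on $\Xa$, where $n(i)+n(i+1)\ge2$. With Theorem~\ref{support} this
gives (c). A TI state of density $1$ has mean height $1$, so it must be
$\muh^{(1)}$ if it lives on $\Fh$ and $\muh^{(2)}$ if it lives on $\Xa$.

By Theorem~\ref{support} and \eqref{zeroone}, an ETIS state lives on one of
the four sets. It therefore lives on $\Fh$ if $\rhoh<1$, and on $\Xl$ or
$\Xr$ if $\rhoh=1$. On each of these three sets the dynamics is a fixed power
of $\tau$. So every TI state there is stationary, and is ETIS exactly when it
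is ergodic.
\end{proof}

Under $\phi$ these three sets correspond to the set $F$ of configurations
without adjacent particles, the set $X_{\rm left}$ of concatenations of $10$
and $1100$, and the set $X_{\rm right}$ of concatenations of $01$ and $0011$.
Theorem~\ref{bij} now yields:

\begin{corollary}\label{lowF}
The ETIS states of the F-SSEP with $\rho<1/2$ are the ergodic states on $F$
other than the alternating state $\Phi(\muh^{(1)})$. Those with $\rho=1/2$
are the ergodic states on $X_{\rm left}$ and the ergodic states on
$X_{\rm right}$.
\end{corollary}

Configurations in $X_{\rm left}$ and $X_{\rm right}$ travel at speed $2$; see
the end of Appendix~\ref{subs}. Each of the three families is indexed by the
ergodic states on $\{0,1\}^\Z$. For $\Fh$ the indexing map is the identity,
and for $\Xl$ and $\Xr$ it is supplied by Lemma~\ref{tower}.

\section{High density}\label{highsec}

By Theorem~\ref{low}(c) it remains to study $\Xa$. There every $J(i)$ is
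$\pm1$, so by \eqref{cont} each height keeps its parity. Write $n=m+\sigma$,
with $m(i)$ even and $\sigma(i)\in\{0,1\}$. Since $m$ and $n$ have the same
tall sites, $\sigma$ stays fixed while $m$ evolves as an SSM in the {\it even
sector} $\Xe$, the set of configurations with even heights and no two
adjacent zeros.

\subsection{The even sector}\label{even}

Let $n$ have even heights and let $J\in\{-1,1\}^\Z$. We call $(n,J)$ {\it
admissible} if both currents point into each empty stack, that is, if
$n(i)=0$ implies $J(i-1)=1$ and $J(i)=-1$. This forces $n\in\Xe$. The
dynamics on $\Xe$ chooses an admissible $J$ uniformly: the signs on free
bonds are independent and fair, and admissibility dictates the others. With
$n'$ given by \eqref{cont}, define
\begin{equation}\label{sdef}
s(i):=\frac{n(i)+n'(i)}2=n(i)+\frac{J(i-1)-J(i)}2.
\end{equation}
Admissibility says exactly that $s(i)\ge1$ for all $i$, and evenness of
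$n(i)$ says exactly that
\begin{equation}\label{sign}
J(i)=(-1)^{s(i)}J(i-1).
\end{equation}
Hence $(n,J)\mapsto(s,J(0))$ is a bijection from the admissible pairs onto
$\{1,2,\ldots\}^\Z\times\{-1,1\}$. In these coordinates {\it time reversal},
the map $(n,J)\mapsto(n',-J)$, fixes $s$ and changes the sign of $J(0)$.

The same holds in a finite window. For $L\ge1$ let
\[
N_L=n(-L{:}L),\qquad I_L=J(-L{:}L-1),\qquad B_L=\bigl(J(-L-1),J(L)\bigr)
\]
be the heights, the interior currents, and the boundary currents. The
admissible values of $(N_L,I_L,B_L)$ correspond bijectively to the values of
$(s(-L{:}L),J(0))$.

For $1\le r<\infty$ put $\zeta=1-1/r$. Let the $s(i)$ be independent with
\begin{equation}\label{geom}
P(s(i)=k)=(1-\zeta)\zeta^{k-1},\qquad k\ge1
\end{equation}
(where $0^0=1$), and let $J(0)$ be an independent fair sign. We define
$\nu_r$ to be the law of the resulting configuration $n$.

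\begin{theorem}\label{exist}
$\nu_r$ is an ETIS state on $\Xe$ of density $r$, and $\nu_1=\muh^{(2)}$. For
$r>1$, $\nu_r$ is mixing, and it is a Gibbs state on $\Xe$ with fugacity
$\zeta$ and one-body potential $V(k)=2\ln2\,\delta_{k0}$.
\end{theorem}

\begin{proof}
An admissible value of $(N_L,I_L,B_L)$ has probability
\begin{equation}\label{weight}
\tfrac12(1-\zeta)^{2L+1}\zeta^{S_L-2L-1},
\end{equation}
where by \eqref{sdef}
\begin{equation}\label{SL}
S_L:=\sum_{|i|\le L}s(i)=\sum_{|i|\le L}n(i)+\frac{J(-L-1)-J(L)}2.
\end{equation}
This does not involve $I_L$. So, given $N_L$, the currents on the free
interior bonds are independent fair signs. Letting $L\to\infty$ we see that,
given $n$, $J$ has the law prescribed by the dynamics. Time reversal
preserves the law of $(s,J(0))$, so $n'$ has the same law as $n$. Thus
$\nu_r$ is stationary.

By \eqref{sign} each $J(i)$ is a fair sign independent of $s$, and the pairs
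$(s(i),J(i))$ form a stationary Markov chain, of which $n(i)$ is a function.
So $\nu_r$ is TI. Its density is $r$, the mean of \eqref{geom}, because sums
of $n$ and of $s$ over an interval differ by at most $1$. If $r=1$ then
$s\equiv1$ and $J$ alternates, which gives the ergodic state $\muh^{(2)}$. If
$r>1$ the chain is irreducible and aperiodic, so $\nu_r$ is mixing. In either
case $\nu_r$ is ergodic, and hence ETIS.

Finally, let $r>1$ and sum \eqref{weight} over the currents. Each empty stack
strictly inside the window removes two free bonds. So for fixed $n(\pm L)$
the probability of an allowed $N_L$ is proportional to
$\prod_{|i|<L}\zeta^{n(i)}e^{-V(n(i))}$, which is the Gibbs property.
\end{proof}

The next statement is Conjecture~5.3 of \cite{GLS}. We prove it in
Appendix~\ref{uniq}.

\begin{theorem}\label{unique}
For $1\le r<\infty$, $\nu_r$ is the only stationary state on $\Xe$, TI or
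not, which has density $r$.
\end{theorem}

\subsection{General parities}\label{general}

For $1\le r<\infty$ and an ergodic state $\lambda$ on $\{0,1\}^\Z$, let
$\muh_{r,\lambda}$ be the law of $m+\sigma$ when $(m,\sigma)$ has law
$\nu_r\times\lambda$. Its density is $r+\kappa$, where $\kappa$ is the
density of $\lambda$.

\begin{theorem}\label{high}
The regular ETIS states on $\Xa$ are exactly the states $\muh_{r,\lambda}$.
In particular, the ETIS states of the SSM with density $\rhoh\in(1,\infty)$
are the $\muh_{r,\lambda}$ with $r+\kappa=\rhoh$.
\end{theorem}

\begin{proof}
Consider any stationary state on $\Xa$ in which $m$ has density $r$. Since
$\sigma$ neither moves nor affects the evolution of $m$, the law of $m$
conditioned on any event of positive probability determined by $\sigma$ is
stationary. By Theorem~\ref{unique} it is $\nu_r$. Thus $m$ has law $\nu_r$
and is independent of $\sigma$.

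In a regular ETIS state on $\Xa$, \eqref{zeroone} shows that $m$ has a
definite density $r\ge1$ and that the law $\lambda$ of $\sigma$ is ergodic.
The state is therefore $\muh_{r,\lambda}$. Conversely, $\muh_{r,\lambda}$ is
TIS. If it is a proper convex combination of TIS states, then in each of them
$m$ has density $r$ and, by ergodicity, $\sigma$ has law $\lambda$. By the
first paragraph each of them equals $\muh_{r,\lambda}$. The last assertion
follows from Theorem~\ref{low}(c).
\end{proof}

Applying Theorem~\ref{bij} once more, we obtain:

\begin{corollary}\label{highF}
The ETIS states of the F-SSEP with density $\rho\in(1/2,1)$ are the states
$\Phi(\muh_{r,\lambda})$ with $r+\kappa=\rho/(1-\rho)$.
\end{corollary}

\section{Summary}\label{summary}

The table lists all regular ETIS states of the SSM. Each of the first three
rows, and the last row for each fixed $r\ge1$, is a family indexed by the
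ergodic states on $\{0,1\}^\Z$.
\begin{center}
\begin{tabular}{lll}
\hline
States & Density & Evolution\\
\hline
ergodic on $\Fh$ & $\rhoh\le1$ & frozen\\
ergodic on $\Xl$ & $\rhoh=1$ & translation to the left\\
ergodic on $\Xr$ & $\rhoh=1$ & translation to the right\\
$\muh_{r,\lambda}$ & $\rhoh=r+\kappa$ & reversible, with fixed parities\\
\hline
\end{tabular}
\end{center}
The families overlap only in $\muh^{(1)}$, which lies in the first three
rows, and $\muh^{(2)}$, which lies in the last three. The ETIS states of the
F-SSEP are the images of these states under $\Phi$, together with the point
mass on the filled lattice.

\appendix

\section{Passing between stacks and particles}\label{subs}

We use three substitutions: $k\mapsto01^k$, which defines $\phi$;
$0\mapsto1$, $1\mapsto20$, which produces $\Xl$; and $0\mapsto1$,
$1\mapsto02$, which produces $\Xr$. For any one of them let $\psi(\omega)$ be
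the result of substituting into the sequence $\omega$, with the word for
$\omega(1)$ starting at site $0$. If $\ell(\omega)$ is the length of that
word, then
\begin{equation}\label{shift}
\tau^{-\ell(\omega)}\psi(\omega)=\psi(\tau^{-1}\omega).
\end{equation}
Let $Y_0$ be the range of $\psi$ and $Y$ the union of its translates. In all
three cases an element of $Y$ can be cut into words in only one way, and it
lies in $Y_0$ exactly when a word starts at $0$. The following is the
standard relation between an induced system and a tower \cite{Pet}.

\begin{lemma}\label{tower}
For a TI state $\mu$ on $Y$, let $\muh$ be the image of $\mu(\cdot\mid Y_0)$
under $\psi^{-1}$. Then $\mu\mapsto\muh$ is a bijection onto the TI states
with $\muh(\ell)<\infty$, with inverse given by
\begin{equation}\label{inverse}
\mu(f)=\frac1{\muh(\ell)}\int\sum_{j=0}^{\ell(\omega)-1}
f\bigl(\tau^{-j}\psi(\omega)\bigr)\,\muh(d\omega).
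\end{equation}
Both maps take proper convex combinations to proper convex combinations, and
so preserve ergodicity.
\end{lemma}

\begin{proof}
Given $\mu$, split $Y$ according to the starting point $-j$ of the word which
covers the origin, and translate each piece by $j$. This gives
\eqref{inverse} with prefactor $\mu(Y_0)$, and taking $f=1$ identifies the
prefactor. By \eqref{shift}, the shift of $\omega$ corresponds to a bijection
of $Y_0$ which is piecewise a translation, so $\muh$ is TI. Conversely, let
$\muh$ be TI with $\muh(\ell)<\infty$. By \eqref{shift}, the right side of
\eqref{inverse} is unchanged when $f$ is replaced by $f\circ\tau^{-1}$, so it
defines a TI state. Conditioning this state on $Y_0$ retains only the term
$j=0$ and returns $\muh$. The last assertion holds because both maps are
linear up to normalization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bij}]
Take $\psi=\phi$ and let $\Phi$ be the map \eqref{inverse}. Here $Y$ consists
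of the configurations with infinitely many holes on both sides, so by
recurrence the TI states on $Y$ are the regular ones. The holes of $\phi(n)$
lie at sites $x(i)$ with $x(0)=0$ and $x(i)-x(i-1)=n(i)+1$, which gives the
relation between the densities. The statement about supports is clear from
\eqref{inverse}. In view of Lemma~\ref{tower}, it remains to show that $\Phi$
commutes with the dynamics.

The particles which try to move are those at the ends of runs of length at
least $2$. The hole at $x(i)$ is thus sought from the left if $n(i)$ is tall
and from the right if $n(i+1)$ is tall. It therefore moves to $x(i)-J(i)$,
with $J$ as in Section~\ref{prelims}, and the run lengths perform one step of
the SSM.

Let $Q$ and $\Qh$ be the transition kernels of the F-SSEP and the SSM, and
let $\eta\to\eta'$ be a step of the F-SSEP started from $\mu=\Phi(\muh)$. Let
$A_{y,z}$ be the event that $\eta$ has a hole at $y$ and that this hole is at
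$z$ after the step. For bounded $f$ on $\Xh$ put $g=f\circ\phi^{-1}$. By
translation invariance,
\begin{align*}
E\bigl[g(\eta');\eta'(0)=0\bigr]
&=\sum_{|d|\le1}E\bigl[g(\eta');A_{-d,0}\bigr]\\
&=\sum_{|d|\le1}E\bigl[g(\tau^{-d}\eta');A_{0,d}\bigr]
=\mu(Y_0)\,(\muh\Qh)(f).
\end{align*}
After normalization this says that $\Phi^{-1}(\mu Q)=\muh\Qh$.
\end{proof}

On $\Xr$ we have $J(i)=n(i)-1$, so the hole at $x(i)$ moves to $x(i-1)+2$.
The F-SSEP therefore acts on $X_{\rm right}$ as $\tau^2$ and, by reflection,
on $X_{\rm left}$ as $\tau^{-2}$.

\section{Uniqueness in the even sector}\label{uniq}

We keep the notation of Section~\ref{even} and put $N_L'=n'(-L{:}L)$. We
write $H$ for Shannon entropy in bits. Besides its elementary properties we
use Pinsker's inequality, in the form that the total variation distance
between two laws is at most the square root of their relative entropy
\cite{CT}.

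\begin{lemma}\label{rev}
In any stationary state on $\Xe$, the pairs $(n',-J)$ and $(n,J)$ have the
same law.
\end{lemma}

\begin{proof}
Let $f_L$ be the expected number of free bonds inside $[-L,L]$, which is the
same for $n$ and $n'$. The dynamics gives $H(I_L\mid N_L,B_L)=f_L$. Since
$(n',-J)$ is admissible, $N_L'$ determines the interior currents except on
its own free bonds, so
\[
d_L:=f_L-H(I_L\mid N_L',B_L)\ge0.
\]
If $d_L=0$ then, given $N_L'$, $-I_L$ is uniform on its admissible values, so
that $(N_L',-I_L)$ and $(N_L,I_L)$ have the same law. It thus suffices to
show that $d_L$ is nondecreasing in $L$ and tends to $0$.

First we express $d_L$ as a boundary term. Given $(I_L,B_L)$, the words $N_L$
and $N_L'$ determine each other. If $p$ denotes their common law, it follows
that
\[
H(I_L,B_L\mid N_L)-H(I_L,B_L\mid N_L')
=E\bigl[\log_2p(N_L)-\log_2p(N_L')\bigr].
\]
The variable in brackets is integrable, since both entropies are finite. Its
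mean is zero: this is clear when $\log_2p$ is truncated below at $-M$, and
dominated convergence removes the truncation. The chain rule now gives
\begin{equation}\label{bdry}
d_L=H(B_L\mid N_L')-H(B_L\mid N_L)\le2.
\end{equation}

Next, since $I_{L+1}=(I_L,B_L)$,
\[
H(I_{L+1}\mid N_{L+1}',B_{L+1})\le H(B_L\mid N_{L+1}')+H(I_L\mid N_L',B_L).
\]
This says that
\[
d_{L+1}\ge d_L+c_L,\qquad c_L:=f_{L+1}-f_L-H(B_L\mid N_{L+1}').
\]
Now $c_L$ is the relative entropy of the law of $(N_{L+1}',-B_L)$ with
respect to that of $(N_{L+1},B_L)$. Indeed, the first components have the
same law, and given $N_{L+1}$ the pair $B_L$ is uniform on its admissible
values, with $H(B_L\mid N_{L+1})=f_{L+1}-f_L$. So $c_L\ge0$ and $d_L$ is
nondecreasing, and $c_L\to0$ by \eqref{bdry}. By Pinsker's inequality, the
total variation distance $\delta_L$ between the laws of $(N_L',-B_L)$ and
$(N_L,B_L)$ tends to $0$.

Finally, couple copies $(U',V')$ and $(U,V)$ of these two pairs so that they
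differ with probability $\delta_L$, and let $Z$ be the indicator that they
differ. As in the proof of Fano's inequality,
\[
H(V'\mid U')\le H(Z)+H(V'\mid U',Z)\le H(Z)+H(V\mid U)+2\delta_L,
\]
because the pairs agree when $Z=0$ and $V'$ takes at most four values. By
\eqref{bdry}, $d_L\le H(Z)+2\delta_L$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
Let $n$ be distributed according to a stationary state on $\Xe$ of density
$r$. By Lemma~\ref{rev}, $J(0)$ is a fair sign independent of $s$. We need
only show that the $s(i)$ are independent with law \eqref{geom}.

Let $q(w)=P(s(-L{:}L)=w)$. A word $w$ of positive integers corresponds to two
admissible values of $(N_L,I_L,B_L)$, which have opposite currents and
probability $q(w)/2$ each. Suppose that $w(i)\ge2$ for some $i<L$. Take the
value with $J(i)=-1$ and reverse this one current, keeping $N_L$ fixed. By
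\eqref{sdef} this lowers $w(i)$ by one and raises $w(i+1)$ by one, so the new
value is admissible. It has the same probability as the old one, since the
dynamics chooses $I_L$ uniformly. Such moves lead from $w$ to the word
$1\cdots1k$ with the same sum. Hence $q(w)$ depends only on the sum of $w$.

What remains is a classical equivalence of ensembles (compare \cite{DF}).
Given $S_L$, the word $s(-L{:}L)$ is uniform on the compositions of $S_L$
into $2L+1$ positive parts. The conditional probability that $k$ specified
coordinates take specified positive values with total $v$ is therefore, for
large $L$,
\[
\binom{S_L-v-1}{2L-k}\bigg/\binom{S_L-1}{2L}
=\frac{(2L)_k\,(S_L-2L-1)_{v-k}}{(S_L-1)_v},
\]
where $(a)_j=a(a-1)\cdots(a-j+1)$. By \eqref{SL}, $S_L/2L\to r$ almost
surely, so this tends to $(1-\zeta)^k\zeta^{v-k}$ with $\zeta=1-1/r$. Taking
expectations and using bounded convergence completes the proof.
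\end{proof}

\end{document}
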